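\documentclass[aps,prl,floatfix]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\eps{\varepsilon}
\def\ps{\varphi^\star}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{pf}[1][Proof]{\par\noindent\emph{#1.}\ }{\hfill$\square$\par\medskip}

\begin{document}

\title{A String Method of Optimal Complexity for Minimum Energy Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  We construct a string method that computes a minimum energy path of
  a nondegenerate analytic potential to accuracy $\eps$ with
  $O(\ln\eps^{-1}\ln\ln\eps^{-1})$ force evaluations in total. The
  method converges from almost every initial string, allows any number
  of intermediate states, and does not need the path to be smooth at
  the minima. We also prove that in two or more dimensions no
  deterministic method has a cost of smaller order. An explicit double
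  well is given for which the optimal rate is attained, while a
  polygonal string with equally spaced images converges at best
  algebraically.
\end{abstract}

\maketitle

A system whose energy barriers are large compared with $k_BT$ spends
nearly all of its time near local minima of the energy. Reactions,
nucleation and conformational changes are the rare passages between
these minima (for a review see \cite{HTB}). On a smooth landscape
their mechanism and rate are read from the minimum energy path (MEP).
The expensive part of finding this path is usually the evaluation of
the forces, so it is natural to ask how many evaluations a given
accuracy requires.

The standard tools are the nudged elastic band (NEB) \cite{NEB} and
the string method of E, Ren, and Vanden-Eijnden \cite{ERV02,ERV07}.
Cameron, Kohn, and Vanden-Eijnden \cite{CKV} gave conditions under
which the continuous string tends to a MEP, and showed that it can
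fail to do so near saddles of higher index. Van Koten and Luskin
\cite{VKL} proved that a discrete string started near a MEP converges
to it as the discretization is refined, but gave no rate. Liu, Chen,
and Ortner \cite{LCO} proved that NEB with $N$ images has a stationary
state within $O(1/N)$ of the MEP. They assume a $C^3$ path with one
saddle that enters each minimum along a simple lowest eigenvector of
the Hessian, and they do not treat the iteration that should reach
this state. Spectral discretizations of transition paths have also
been developed, with Chebyshev polynomials \cite{Ritz} and Laguerre
functions \cite{HYY}, and individual paths have been validated by
computer-assisted proof \cite{BK}. To our knowledge the optimal cost
of the problem has not been determined.

In this paper we determine it. We give a string method whose error
after $n$ force evaluations, counting all images and all iterations,
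is at most
\begin{equation}
  \label{eq:rate}
  C\exp(-c\,n/\ln n)
\end{equation}
(Theorem~\ref{th:upper}). We then show that (\ref{eq:rate}) cannot be
improved except in the constants (Theorem~\ref{th:lower}). Throughout,
$c$ and $C$ are positive constants that may depend on the potential
but not on the accuracy sought. Distances between curves are Hausdorff
distances, $\|\cdot\|$ is the supremum norm on $\R$, and one
evaluation returns $V$ and $\nabla V$ at one point.

Consider, as in \cite{ERV02}, the dynamics $\gamma\dot q=-\nabla
V(q)+\xi(t)$ in $\R^d$, with $\xi$ a weak white noise. A MEP is a
curve along which the normal component of $\nabla V$ vanishes. It is
therefore made of critical points and of orbits of
\begin{equation}
  \label{eq:flow}
  \dot q=-\nabla V(q).
\end{equation}
Let $S_t$ be the flow of (\ref{eq:flow}). By a \emph{saddle} we mean a
critical point whose Hessian has exactly one negative eigenvalue. We
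assume that $V$ is at least $C^3$ and that
\begin{quote}
  (H) As $|q|\to\infty$, $V\to\infty$ and $|\nabla V|$ stays bounded
  away from zero. All critical points are nondegenerate. Each of the
  two orbits that leave a saddle ends at a local minimum.
\end{quote}
The last condition is part of the generic Morse--Smale property
\cite{Smale}. Under (H) there are finitely many critical points, and
every orbit tends to one of them. An orbit $\ps(t)$, $t\in\R$, from a
saddle to a minimum will be called an \emph{arc}. It approaches both
of its ends exponentially fast. From now on a MEP between two minima
$A\ne B$ means a chain
\begin{displaymath}
  A=m_0,\ s_1,\ m_1,\ \ldots,\ s_J,\ m_J=B
\end{displaymath}
of distinct minima $m_j$ and saddles $s_j$, together with the $2J$
arcs that join each $s_j$ to $m_{j-1}$ and $m_j$.

It was stressed in \cite{ERV02} that the parametrization of a string
is at our disposal. Arclength limits the accuracy, because a MEP is in
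general singular at the minima; an example is given below. We
parametrize each arc by the time $t$ of (\ref{eq:flow}) and use a mesh
that coarsens geometrically toward the two ends. Let $p\ge2$ be a
power of two. Divide $[-p,p]$ into the panels
\begin{displaymath}
  \pm[0,1],\quad \pm[1,2],\quad \pm[2,4],\quad\ldots,\quad\pm[p/2,p].
\end{displaymath}
Let $X_p$ be the space of continuous functions on $\R$ that are
polynomials of degree at most $p$ on each panel and are constant for
$t\le-p$ and for $t\ge p$. Let $I_p$ be interpolation into $X_p$ at
the $p+1$ Chebyshev extreme points of each panel. There are
\begin{displaymath}
  N_p=2p(1+\ell_p)+1,\qquad \ell_p=\log_2p,
\end{displaymath}
nodes. The Lebesgue constant of these points is at most
$1+(2/\pi)\ln(p+1)$ \cite{approx}, so $\|I_pf\|$ is at most $C\ell_p$
times the largest nodal value of $|f|$. Notice that $X_p\subset
X_{2p}$, and that the product of two elements of $X_p$ lies in
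$X_{2p}$.

For an arc $\ps$ put $g^\star=\nabla V(\ps)$,
$H^\star=\nabla^2V(\ps)$, and
\begin{displaymath}
  \eps_p=e^{-p}+\max_{f\in\{\ps,g^\star,H^\star\}}\|f-I_pf\|.
\end{displaymath}

\begin{lemma}
  \label{le:approx}
  If $V$ is real analytic, then $\eps_p\le Ce^{-cp}$. If $V\in
  C^{r+2}$ with $r\ge1$, then $\eps_p\le C\ell_p\,p^{-r}$. The
  constants are uniform under time shifts of $\ps$ by at most one.
\end{lemma}

\begin{pf}
  Let $f$ be one of the three functions. On the two tails the error is
  $|f(t)-f(\pm p)|\le Ce^{-cp}$, so only the panels need attention.

  Let $V$ be analytic, and let the arc run from $s$ to $m$. Let
  $\lambda>0$ be the lowest eigenvalue of $H_m=\nabla^2V(m)$. For
  large $t_1$, continue $w=\ps-m$ along the complex rays
  $t=t_1+ue^{i\vartheta}$, $u\ge0$, $|\vartheta|\le\pi/4$. Since $H_m$
  is real and symmetric, $\bar w\cdot H_mw$ is real and at least
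  $\lambda|w|^2$. Hence
  \begin{displaymath}
    \frac{d}{du}|w|^2\le-2\lambda\cos\vartheta\,|w|^2+C|w|^3\le0
  \end{displaymath}
  for small $w$. Thus $w$ is holomorphic and small in the whole
  sector. At the other end, let $-\mu$ be the negative eigenvalue of
  $\nabla^2V(s)$. The unstable manifold of $s$ is an analytic curve on
  which the flow is analytically linearizable \cite{ODE}. So
  $\ps(t)=P(e^{\mu t})$ with $P$ holomorphic near $0$, and $\ps-s$ is
  holomorphic and small in a left half-plane. On the compact interval
  that remains, $\ps$ is analytic because it solves (\ref{eq:flow}).

  It follows that for some $a>0$, $f$ is holomorphic and uniformly
  bounded in all the discs $|t-t_0|<a(1+|t_0|)$, $t_0\in\R$. The
  length of a panel is at most $1+|t_0|$ for each of its points $t_0$.
  After the panel is scaled to $[-1,1]$, $f$ is therefore bounded in
  an ellipse with foci $\pm1$ whose sum of semiaxes $\varrho>1$ is the
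  same for all panels. The interpolation error is then at most
  $4\sup|f|\,\varrho^{-p}/(\varrho-1)$ \cite{approx}.

  If $V\in C^{r+2}$, then $f\in C^r$. Each term of $f^{(r)}$ contains
  a factor $\nabla V(\ps)$, so $|f^{(r)}(t)|\le Ce^{-c|t|}$. The $r$th
  derivatives on the scaled panels are thus uniformly bounded.
  Jackson's theorem gives polynomial approximations with error
  $Cp^{-r}$ \cite{approx}, and interpolation loses a factor $C\ell_p$.
\end{pf}

The algorithm has two stages. The first is run once, at a resolution
that does not depend on the final accuracy. Its input is a polygon
$\Gamma_0$ from $A$ to $B$ with at least one interior vertex, and its
parameters are a tolerance $\theta$, a time $t_f$, a step $\tau$
dividing $t_f$, and an integer $M$. Hessians are always computed by
symmetrized forward differences of the force.

(i) Run the simplified string method of \cite{ERV07} from $\Gamma_0$
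up to time $t_f$, with $M+1$ images. At each step every image moves by
$q\mapsto q-\tau\nabla V(q)$, and the images are then redistributed at
equal arclength along the polygon through them.

(ii) At each image where $|\nabla V|\le\theta$, compute the Hessian
with increment $\theta$. Keep the image if there is exactly one
negative eigenvalue and no image already kept lies within
$\sqrt\theta$. For each kept image $\hat s$, with unit unstable
eigenvector $\hat v$, run the Euler scheme for time $t_f$ from both
points $\hat s\pm\sqrt\theta\,\hat v$. Interpolate each run linearly
in time and extend it by constants to get a curve $\chi(t)$, $t\in\R$.
Put $t=0$ at the iterate whose energy is closest to the mean of the
first and last energies.

(iii) Form a graph whose vertices are $A$, $B$, and the end points of
the runs, identified when they are within $\sqrt\theta$. Each $\hat s$
is an edge between the end points of its two runs. Select a simple
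path from $A$ to $B$ that minimizes the largest $V(\hat s)$, and
retain its curves $\chi$.

The second stage refines each retained curve. Set $q_c=\chi(0)$ and
$g_c=\nabla V(q_c)$, and start from $\varphi_{p_0}=I_{p_0}\chi$. Given
$\varphi_p\in X_p$, place images on it at the nodes of $X_{2p}$. At
each image compute the force, and the Hessian with increment $e^{-p}$.
Let $g,H\in X_{2p}$ interpolate these gradients and Hessians. Find the
bounded solution $\psi$ of the linear problem
\begin{equation}
  \label{eq:newton}
  \dot\psi=-g-H(\psi-\varphi_p),\qquad g_c\cdot(\psi(0)-q_c)=0,
\end{equation}
and set
\begin{equation}
  \label{eq:update}
  \varphi_{2p}=I_{2p}\psi .
\end{equation}
Errors of size $e^{-p}$ in the nodal values of $\psi$ are allowed.
This is one Newton step for (\ref{eq:flow}), and only one is taken at
each resolution. It uses $(d+1)N_{2p}$ evaluations. Solving
(\ref{eq:newton}) uses none, and takes a number of arithmetic
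operations polynomial in $p$ \cite{solve}. The saddle and the minimum
need not be known, since boundedness of $\psi$ takes the place of
boundary conditions. Let $\Gamma_p$ be the union of the curves
$\varphi_p$.

\begin{theorem}
  \label{th:upper}
  Let $V$ be real analytic and satisfy (H). For almost every position
  of the interior vertices of $\Gamma_0$ the following holds. If
  $1/p_0$, $\theta$, $1/t_f$, $\tau$, and $1/M$ are chosen small
  enough, in this order, there is a MEP $\Gamma$ from $A$ to $B$ with
  $\max_\Gamma V\le\max_{\Gamma_0}V$ such that
  \begin{equation}
    \label{eq:main}
    \mathrm{dist}(\Gamma_p,\Gamma)\le2^{-p/p_0},\qquad
    p=p_0,\,2p_0,\,4p_0,\,\ldots
  \end{equation}
  The total number of evaluations used to produce $\Gamma_p$ is
  \begin{equation}
    \label{eq:cost}
    n\le n_0+4J(d+1)N_p,
  \end{equation}
  where $J$ is the number of saddles on $\Gamma$ and $n_0$ does not
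  depend on $p$. In particular the error obeys (\ref{eq:rate}). If $V$
  is only $C^{r+2}$, $r\ge1$, the same algorithm has error
  $O(n^{-r}(\ln n)^{r+3})$.
\end{theorem}

The proof needs two more facts. The first is that the coarse stage
finds a MEP, without any assumption that $\Gamma_0$ is close to one.

\begin{lemma}
  \label{le:coarse}
  For almost every $\Gamma_0$ and every $\eta>0$, if $\theta$,
  $1/t_f$, $\tau$, $1/M$ are small enough, in this order, the retained
  curves satisfy $\|\chi-\ps\|\le\eta$, where $\ps$ runs over the arcs
  of a MEP $\Gamma$ from $A$ to $B$ with $\max_\Gamma
  V\le\max_{\Gamma_0}V$. Here $V(\ps(0))$ is the mean of the energies
  at the two ends of $\ps$.
\end{lemma}

\begin{pf}
  The points attracted to critical points of index two or more form a
  countable union $Y$ of $C^1$ manifolds of dimension at most $d-2$.
  For fixed $a\notin Y$, the segment $[a,b]$ meets $Y$ only if
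  $b=a+u(y-a)$ with $y\in Y$ and $u\ge1$. These $b$ form a null set.
  Every edge of $\Gamma_0$ has a free end, so by Fubini's theorem
  almost every $\Gamma_0$ misses $Y$. Fix such a polygon.

  Let $\Sigma$ be the set of saddles that attract a point of
  $\Gamma_0$. Their energies are at most $\max_{\Gamma_0}V$. Consider
  the graph with the minima as vertices and $\Sigma$ as edges. To
  $x\in\Gamma_0$ assign the component of this graph that contains
  $\lim_{t\to\infty}S_tx$. This assignment is locally constant. If the
  limit is a minimum, this is because basins are open. If it is a
  saddle $s$, the flow near $s$ is topologically conjugate to its
  linearization (Hartman--Grobman \cite{ODE}). The orbit of a point
  near $x$ then either tends to $s$, or leaves $s$ close to one of its
  two arcs and so lies in the basin of the minimum at the end of that
  arc. Since $\Gamma_0$ is connected, $A$ and $B$ lie in the same
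  component.

  Next we show that step (ii) keeps an image near every $s\in\Sigma$.
  Let $L$ be a Lipschitz constant of $\nabla V$ on a ball that
  contains a neighborhood of $\bigcup_{t\ge0}S_t\Gamma_0$. While the
  string is in this ball, an Euler step multiplies its length by at
  most $1+\tau L$, and redistribution does not lengthen it. Its edges
  are therefore shorter than $h=Ce^{Lt_f}/M$. Its distance $D_k$ from
  $S_{k\tau}\Gamma_0$ after $k$ steps satisfies
  \begin{displaymath}
    D_0\le h,\qquad D_{k+1}\le(1+\tau L)D_k+C(\tau^2+h).
  \end{displaymath}
  So $D_k\le Ce^{Lt_f}(\tau+h/\tau)$ up to time $t_f$. This is as
  small as we please, and by induction the string stays in the ball.
  For large $t_f$, $S_{t_f}\Gamma_0$ passes arbitrarily close to each
  $s\in\Sigma$. Hence some image near $s$ has $|\nabla V|\le\theta$.
  Conversely, by (H), any point with $|\nabla V|\le\theta$ is within
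  $C\theta$ of a critical point, and its computed Hessian is within
  $C\theta$ of the Hessian there. For small $\theta$ the kept images
  thus correspond one to one to a set of saddles containing $\Sigma$,
  and $\hat s$ and $\pm\hat v$ have errors $O(\theta)$.

  Now follow a run of step (ii), at first with the exact flow. The
  unstable manifold of $s$ is $C^2$, so the run starts within
  $O(\theta)$ of a point of an arc at distance about $\sqrt\theta$
  from $s$. Fix a small ball around $s$ in which $\nabla^2V\ge-5\mu/4$,
  with $\mu$ as before. Along the arc,
  $\frac{d}{dt}\ln|\ps-s|=\mu+O(|\ps-s|)$, so the arc leaves the
  concentric ball of half the radius after a time
  $(2\mu)^{-1}\ln\theta^{-1}+O(1)$. Until then the two orbits separate
  at exponential rate at most $5\mu/4$, and so remain within
  $C\theta^{1-5/8}$ of each other. After a further bounded time both
  are in an invariant ball around the minimum where $V$ is convex, and
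  there they do not separate further. The part of the arc before the
  start of the run lies within $O(\sqrt\theta)$ of $s$. Taking $t_f$
  large and then $\tau$ small, we find that $\chi$ is uniformly within
  $C\theta^{3/8}$ of a time translate of $\ps$ and ends within
  $\theta$ of the minimum. As $V(\ps(t))$ is strictly decreasing, the
  choice of time origin makes this translation tend to zero.

  The graph of step (iii) is therefore a graph of true minima and
  saddles, and it contains a path from $A$ to $B$ with edges in
  $\Sigma$. For small $\theta$, the values $V(\hat s)$ preserve the
  order of distinct saddle energies. The selected path is thus a MEP
  with the stated bound on its energy.
\end{pf}

The second fact is the stability of (\ref{eq:newton}). It is of the
kind used by Beyn for connecting orbits \cite{Beyn}. It requires
nothing of the Hessian at the minimum except positivity.

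\begin{lemma}
  \label{le:linear}
  For each arc there are $c_0,C>0$ such that, if $H$ is continuous and
  $\|H-H^\star\|+|g_c-g^\star(0)|\le c_0$, the problem
  \begin{displaymath}
    \dot\zeta+H\zeta=f,\qquad g_c\cdot\zeta(0)=b
  \end{displaymath}
  has exactly one bounded solution for each bounded continuous $f$ and
  each $b\in\R$, and $\|\zeta\|\le C(\|f\|+|b|)$.
\end{lemma}

\begin{pf}
  Invertibility of a bounded operator survives small perturbations, so
  we may take $H=H^\star$ and $g_c=g^\star(0)$. Let $v$ be the
  unstable eigenvector at $s$. On $(-\infty,-t_1]$ the equation with
  the constant matrix $\nabla^2V(s)$ has exactly one bounded solution
  for each value of $v\cdot\zeta(-t_1)$: integrate the component along
  $v$ backward from $-t_1$, and the others forward from $-\infty$. The
  bound on this solution does not depend on $t_1$. By a Neumann series
  the same holds for $H^\star$ when $t_1$ is large. These solutions
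  stay bounded as $t\to+\infty$, because $H^\star(t)\ge\lambda/2$ for
  large $t$. So the bounded solutions on $\R$ form an affine line. Its
  direction is $g^\star=-\dot\varphi^\star$, which is a bounded
  solution of the homogeneous equation. Since $g^\star(0)\ne0$, the
  condition at $t=0$ selects exactly one point of the line. The
  estimate follows from the open mapping theorem.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{th:upper}]
  There are finitely many arcs, so the constants may be taken the same
  for all. Let $\chi$ and $\ps$ be as in Lemma~\ref{le:coarse}. Since
  $g_c\cdot\dot\varphi^\star(0)$ is close to $-|g^\star(0)|^2<0$, a
  time shift of $\ps$ by $O(\eta)$ gives $g_c\cdot(\ps(0)-q_c)=0$. We
  make this shift. For small $\eta$, Lemma~\ref{le:linear} then
  applies whenever $\|H-H^\star\|\le c_0/2$.

  Write $\Delta=\varphi_p-\ps$ and $\delta_p=\|\Delta\|$, and suppose
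  that $\ell_p(\delta_p+\eps_p)\le c_1$ for a small constant $c_1$. At
  the nodes of $X_{2p}$, $H$ differs from $I_pH^\star\in X_{2p}$ by
  $O(\delta_p+\eps_p)$. Therefore
  \begin{equation}
    \label{eq:H}
    \|H-H^\star\|\le C\ell_p(\delta_p+\eps_p)\le c_0/2 ,
  \end{equation}
  and (\ref{eq:newton}) has a unique bounded solution. To estimate
  $g$, introduce
  \begin{displaymath}
    G=I_pg^\star+(I_pH^\star)(\varphi_p-I_p\ps).
  \end{displaymath}
  Then $G=g^\star+H^\star\Delta+O(\eps_p)$, while $\nabla
  V(\varphi_p)=g^\star+H^\star\Delta+O(\delta_p^2)$ by Taylor's
  theorem. Moreover $G\in X_{2p}$, which is the reason for sampling at
  twice the current resolution. Hence $g-G=I_{2p}(\nabla
  V(\varphi_p)-G)$, and
  \begin{equation}
    \label{eq:g}
    \|g-g^\star-H^\star\Delta\|\le C\ell_p(\delta_p^2+\eps_p).
  \end{equation}
  The function $\zeta=\psi-\ps$ satisfies $g_c\cdot\zeta(0)=0$ and
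  \begin{displaymath}
    \dot\zeta+H\zeta=(H-H^\star)\Delta-(g-g^\star-H^\star\Delta).
  \end{displaymath}
  By (\ref{eq:H}), (\ref{eq:g}), and Lemma~\ref{le:linear},
  $\|\zeta\|\le C\ell_p(\delta_p^2+\eps_p)$. Applying $I_{2p}$ to
  $\psi-I_p\ps$, and including the nodal errors $e^{-p}\le\eps_p$, we
  get
  \begin{equation}
    \label{eq:rec}
    \delta_{2p}\le K\ell_p^2(\delta_p^2+\eps_p).
  \end{equation}
  Here $K$ does not depend on $p$ or on the parameters, and we may
  take $K\ge\max(1,1/c_1)$.

  Put $u_p=4K\ell_p^2\delta_p$ and $w_p=16K^2\ell_p^4\eps_p$. Since
  $\ell_{2p}\le2\ell_p$, (\ref{eq:rec}) gives
  \begin{equation}
    \label{eq:rec2}
    u_{2p}\le u_p^2+w_p .
  \end{equation}
  The smallness assumed above holds whenever $u_p,w_p\le1/4$. In the
  analytic case, Lemma~\ref{le:approx} allows us to fix $p_0$ so that
  $w_p\le\frac14 2^{-2p/p_0}$ for all $p\ge p_0$. We have
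  $\delta_{p_0}\le C\ell_{p_0}\eta+\eps_{p_0}$, so $u_{p_0}\le1/4$ if
  $\eta$ is then chosen small. Induction with (\ref{eq:rec2}) yields
  $u_p\le\frac12 2^{-p/p_0}$, which proves (\ref{eq:main}). Since
  $N_{p/2}\le N_p/2$, the cost of all the steps on one arc is at most
  $2(d+1)N_p$. This proves (\ref{eq:cost}). It follows that $p\ge
  cn/\ln n$, which gives (\ref{eq:rate}).

  If $V\in C^{r+2}$, then $w_p=O(\ell_p^5p^{-r})$. Fix $p_0$ so that
  $w_p\le1/16$ for $p\ge p_0$, and choose $\eta$ as before. By
  (\ref{eq:rec2}), $u_p\le1/4$ for all $p$, and so $u_{2p}\le
  u_p/4+w_p$ and $u_p\to0$. Eventually $u_{2p}\le2^{-r-1}u_p+w_p$.
  Thus $u_p=O(\ell_p^5p^{-r})$ and $\delta_p=O(\ell_p^3p^{-r})$, which
  is the last assertion.
\end{pf}

The bounds (\ref{eq:main}) and (\ref{eq:cost}) hold with the same
parameters for all potentials $V+U$ with $U$ real on $\R^d$, and
holomorphic and sufficiently small in a fixed strip
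$|\mathrm{Im}\,q|\le R$. Indeed (H) persists, and the arcs depend
continuously on $U$, uniformly in $t$. The domains and constants in
Lemmas~\ref{le:approx} and~\ref{le:linear} can then be kept fixed. In
the first stage $U$ only adds a small term to errors over a fixed
time. The proof also shows that the step from $p$ to $2p$ needs the
forces only to accuracy $e^{-2p}$, that is, to $O(\ln\eps^{-1})$
digits.

Let us compare this with earlier work. For the $C^4$ potentials of
\cite{LCO}, and under (H), Theorem~\ref{th:upper} already gives a
distance $O(n^{-2}\ln^5n)$ in place of $O(1/N)$. It does so without
their conditions on the path, and $n$ includes the cost of the
iteration. Several ingredients of the second stage are borrowed.
Geometric meshes with high degree come from the $hp$ finite element
method \cite{GB}. Our mesh is a piecewise polynomial counterpart of
the double exponential substitution $t=\sinh\alpha$. For that
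substitution, errors $\exp(-cN/\ln N)$ in the number of \emph{nodes}
are known in quadrature \cite{DE} and for initial value problems
\cite{Sinc}. Doubling the precision at each Newton step is a device of
fast power series algorithms \cite{BrentKung}. Both the mesh and the
doubling matter here. Panels of unit length would need about
$\ln^2\eps^{-1}$ images, and a linearly convergent iteration would
multiply the cost by about $\ln\eps^{-1}$.

As an example take $d\ge2$ and
\begin{equation}
  \label{eq:example}
  V(q)=\frac{(1-q_1^2)^2(2+\sin q_2)}{16}
  +\frac{q_2^2+\cdots+q_d^2}{\sqrt2}.
\end{equation}
Its critical points are the minima $A,B=(\mp1,0,\ldots,0)$ and one
saddle, which minimizes $V$ on the invariant plane $q_1=0$. Condition
(H) holds and the MEP is unique. The Hessian at $B$ has eigenvalues
$1,\sqrt2,\ldots,\sqrt2$. On the arc that ends at $B$ we have
$q_3=\cdots=q_d=0$ and $w=1-q_1>0$, and
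\begin{displaymath}
  \dot w=-\tfrac14q_1(1+q_1)(2+\sin q_2)\,w,\qquad
  \frac{d}{dt}\bigl(e^{\sqrt2t}q_2\bigr)
  =-\tfrac1{16}e^{\sqrt2t}(1-q_1^2)^2\cos q_2 .
\end{displaymath}
In the first equation $-\dot w/w$ tends to $1$ exponentially fast, so
$e^tw\to a_1>0$. On the arc $V\le V(0)=1/8$, so $|q_2|<1$ and $\cos
q_2>0$. The right-hand side of the second equation is therefore
negative, and it is integrable because $\sqrt2<2$. Hence
$e^{\sqrt2t}q_2\to-a_2<0$, and near $B$ the MEP has the form
\begin{equation}
  \label{eq:cusp}
  q_2=-a\,(1-q_1)^{\sqrt2}\,(1+o(1)),\qquad a>0.
\end{equation}
This curve is not $C^2$, so the theorem of \cite{LCO} does not apply
to it. If a polygon ends at $B$ with an edge of small length $h$,
comparison with (\ref{eq:cusp}) at the midpoint and at the other end
of this edge shows that its error is at least $ch^{\sqrt2}$. A
polygonal string with $N$ equally spaced images thus has error at
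least $cN^{-\sqrt2}$, however it is computed. Theorem~\ref{th:upper}
gives (\ref{eq:rate}).

One may hope to remove the logarithm from (\ref{eq:rate}) by a better
parametrization or a better solver. We now show that singularities
like (\ref{eq:cusp}) make this impossible. Let $V$ be analytic, and
let $\lambda_1,\ldots,\lambda_d$ be the eigenvalues of $\nabla^2V(B)$,
in any order. They are called nonresonant if no $\lambda_i$ equals
$\sum_jk_j\lambda_j$ with integers $k_j\ge0$ and $\sum_jk_j\ge2$. In
that case Poincar\'e's theorem \cite{ODE} gives real analytic
coordinates $y=q-B+O(|q-B|^2)$, written in the eigenbasis, in which
(\ref{eq:flow}) reads $\dot y_i=-\lambda_iy_i$. We assume of the MEP
that
\begin{quote}
  (G) The eigenvalues at $B$ are nonresonant. The ratio
  $\rho=\lambda_2/\lambda_1$ satisfies $|j\rho-i|\ge bj^{-\kappa}$ for
  some $b,\kappa>0$ and all integers $i$ and $j\ge1$. On the arc that
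  ends at $B$, $y_1y_2\ne0$.
\end{quote}
The first two conditions hold for almost every spectrum, and the third
excludes only arcs that lie in one of two hypersurfaces. The example
(\ref{eq:example}) satisfies (G) in every dimension $d\ge2$, with
$\rho=\sqrt2$, $y_1=-a_1e^{-t}$, and $y_2=-a_2e^{-\sqrt2t}$.

\begin{theorem}
  \label{th:lower}
  Let $V$ be real analytic and satisfy (H), and let $\Gamma$ be a MEP
  that satisfies (G). Fix $R>0$ and an integer $r\ge1$. There is a
  constant $C$ such that, for all large $n$ and any points
  $x_1,\ldots,x_n\in\R^d$, some entire function $U$, real on $\R^d$,
  has the following properties.

  (a) $|U|\le e^{-n/\ln n}$ for $|\mathrm{Im}\,q|\le R$.

  (b) $U$ and its derivatives of order at most $r$ vanish at every
  $x_i$.

  (c) Every MEP of $V+U$ is at distance more than $e^{-Cn/\ln n}$ from
  $\Gamma$.
\end{theorem}

\begin{pf}
  Multiplying $V$ by a constant, we may assume that $\lambda_1=1$. Let
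  $k$ be a large integer. On the last arc of $\Gamma$ the monomial
  $y_1^iy_2^j$ is a multiple of $e^{-(i+j\rho)t}$. We shall find about
  $k\ln k$ such monomials, of degree $O(k)$, no normalized combination
  of which is uniformly smaller than $e^{-Ck}$ on the arc.

  We first choose the exponents. Let $Q=\lfloor
  k^{1/(\kappa+3)}\rfloor$. By Dirichlet's theorem there is $1\le
  j_0\le Q$ such that the distance from $j_0\rho$ to $\Z$ is at most
  $1/Q$. By (G) this distance is at least $bQ^{-\kappa}$. The
  multiples $lj_0\rho$ with $0\le l\le Q^\kappa/b$ therefore leave no
  gap longer than $1/Q$ in $\R/\Z$. So every closed interval of length
  $1/Q$ contains a number $i+j\rho$ with $i,j\in\Z$ and $0\le j\le
  Q^{\kappa+1}/b$. If the interval lies in $[k/Q,k]$, then $i\ge0$ for
  large $k$, because $k/Q\ge Q^{\kappa+2}$. Now consider the intervals
  $[e^{2l/k},e^{(2l+1)/k}]$, $l\in\Z$, that lie in $[k/Q,k]$. Each has
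  length at least $1/Q$, and there are at least $\frac k2\ln Q-2$ of
  them. Choosing one number $i+j\rho$ in each, we obtain
  \begin{equation}
    \label{eq:exponents}
    1\le\sigma_1<\cdots<\sigma_D\le k,\qquad
    \sigma_{l+1}/\sigma_l\ge e^{1/k},\qquad
    ck\ln k\le D\le k\ln k .
  \end{equation}
  We take $k=\lceil C_0n/\ln n\rceil$, with $C_0\ge1$ so large that
  $D>n$.

  Next let $f(t)=\sum_lc_le^{-\sigma_lt}$ with real coefficients and
  $\max_l|c_l|=1$. The distance in $L^2(0,\infty)$ from
  $e^{-\sigma_lt}$ to the span of the other exponentials is
  \cite{Muntz}
  \begin{displaymath}
    \frac1{\sqrt{2\sigma_l}}\prod_{j\ne l}
    \frac{|\sigma_l-\sigma_j|}{\sigma_l+\sigma_j}
    \ge\frac1{\sqrt{2k}}\prod_{j=1}^\infty\tanh^2\frac j{2k}
    \ge\frac{e^{-\pi^2k/2}}{\sqrt{2k}} .
  \end{displaymath}
  Here we used (\ref{eq:exponents}), and compared the logarithm of the
  product with $\int_0^\infty\ln\coth u\,du=\pi^2/8$. Thus
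  $\int_0^\infty f^2dt\ge e^{-\pi^2k}/2k$. On the other hand
  $|f(t)|\le De^{-t}$, so $\int_0^\infty f^2dt\le D\max_{t\ge0}|f|$.
  Since $\pi^2<10$, for large $k$ there is a time $t_*$ with
  \begin{equation}
    \label{eq:large}
    |f(t_*)|\ge e^{-10k},\qquad 0\le t_*\le11k .
  \end{equation}
  The bound on $t_*$ follows again from $|f(t)|\le De^{-t}$.

  The monomials are defined only near $B$, so we replace them by
  entire functions. Use $z_j=\sin(q_j-B_j)$ as local coordinates.
  Choose $a>0$ such that $y_1$ and $y_2$ are holomorphic in $z$ near
  the polydisc $|z|_\infty\le2a$. Shift the time on the last arc $\ps$
  so that for $t\ge0$ it lies in a small neighborhood of $B$, where
  $|z|_\infty\le a$. By (G) we can rescale $y_1$ and $y_2$ so that
  they equal $e^{-t}$ and $e^{-\rho t}$ on the arc. The monomial
  $y_1^iy_2^j$ with $i+j\rho=\sigma_l$ has degree $O(k)$, so it is
  bounded by $e^{C_1k}$ on the polydisc. By Cauchy's estimate, the
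  homogeneous part of degree $h$ of its Taylor series in $z$ is at
  most $e^{C_1k}(|z|_\infty/2a)^h$. Truncate this series at degree
  $C_2k$, with $C_2$ large, and substitute $z_j=\sin(q_j-B_j)$. The
  result is a real trigonometric polynomial $W_l(q)$ with
  \begin{equation}
    \label{eq:W}
    |W_l(\ps(t))-e^{-\sigma_lt}|\le e^{-11k}\quad(t\ge0),\qquad
    |W_l(q)|\le e^{Ck}\quad(|\mathrm{Im}\,q|\le R).
  \end{equation}
  Since $D>n$, some real combination $W=\sum_lc_lW_l$ with
  $\max_l|c_l|=1$ vanishes at all the points $x_i$. Put
  $q_*=\ps(t_*)$. By (\ref{eq:large}) and (\ref{eq:W}),
  $|W(q_*)|\ge e^{-10k}-De^{-11k}\ge e^{-11k}$. Let $\nu$ be a unit
  vector orthogonal to $\nabla V(q_*)$, and define
  \begin{equation}
    \label{eq:U}
    U(q)=e^{-C_3k}\,W(q)^{r+1}\sin\bigl(\nu\cdot(q-q_*)\bigr),
  \end{equation}
  with $C_3$ so large that (a) holds. Property (b) is clear. At $q_*$
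  the perturbation exerts a force normal to the path, since $\nabla
  U(q_*)=e^{-C_3k}W(q_*)^{r+1}\nu$. Also $|\nabla V(\ps(t))|$ decays
  at most exponentially in $t$, and $t_*\le11k$. For a suitable $C_4$
  and $\omega=e^{-C_4k}$ we therefore have
  \begin{equation}
    \label{eq:omega}
    |\nu\cdot\nabla(V+U)(q_*)|\ge\omega,\qquad
    |\nabla V(q_*)|\ge\omega .
  \end{equation}

  It remains to show that this force moves the path. Near $B$,
  $\Gamma$ consists of $B$ and the last arc only. There
  $(q-B)\cdot\nabla V\ge c|q-B||\nabla V|$, so the distance to $B$
  decreases by at least $c$ per unit of arclength. A point
  $q\in\Gamma$ with $|q-q_*|=O(\omega^3)$ is thus joined to $q_*$ by a
  piece of the arc of length $O(\omega^3)$. On this piece $|\nabla
  V|\ge\omega/2$, so its curvature, which is at most
  $|\nabla^2V|/|\nabla V|$, is $O(1/\omega)$. Hence
  \begin{equation}
    \label{eq:flat}
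    |\nu\cdot(q-q_*)|=O(\omega^5).
  \end{equation}
  Suppose that a MEP $\tilde\Gamma$ of $V+U$ is within $\omega^5$ of
  $\Gamma$. Take a point of $\tilde\Gamma$ within $\omega^5$ of $q_*$,
  and move it for a time $\omega^3$ by the descent flow of $V+U$. It
  stays on $\tilde\Gamma$, so it ends within $\omega^5$ of some
  $q\in\Gamma$. The second derivatives of $V+U$ near $B$ are bounded
  independently of $k$, by (a). Therefore
  \begin{displaymath}
    q=q_*-\omega^3\nabla(V+U)(q_*)+O(\omega^5).
  \end{displaymath}
  Then $|q-q_*|=O(\omega^3)$, while
  $|\nu\cdot(q-q_*)|\ge\omega^4-O(\omega^5)$ by (\ref{eq:omega}). This
  contradicts (\ref{eq:flat}) for large $k$. Since $\omega^5\ge
  e^{-Cn/\ln n}$, (c) follows.
\end{pf}

The lower bound on the cost now follows by the usual adversary
argument \cite{IBC}. Suppose that a deterministic method returns a
curve within $\eps$ of $\Gamma$ after examining $V$ at $n$ points. The
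points may be chosen adaptively, and the method may be given all
derivatives up to order $r$ at each of them. By (b) it returns the
same curve for $V+U$. If this curve is also within $\eps$ of a MEP of
$V+U$, then $2\eps>e^{-Cn/\ln n}$ by (c). For small $\eps$ this means
\begin{equation}
  \label{eq:lower}
  n\ge c\,\ln\eps^{-1}\,\ln\ln\eps^{-1}.
\end{equation}
By (a), $V+U$ lies in the neighborhood of $V$ on which
Theorem~\ref{th:upper} holds uniformly. On such a neighborhood of
(\ref{eq:example}), for instance, the worst-case number of evaluations
needed is exactly of order $\ln\eps^{-1}\ln\ln\eps^{-1}$. Knowing the
critical points and their Hessians in advance does not change this,
since these points can be included among the $x_i$.

Once the string has been computed, barriers and rates follow as in
\cite{ERV02}. If $\|\varphi_p-\ps\|\le\eps$, the ends
$\varphi_p(-p)$ and $\varphi_p(p)$ are within $\eps$ of the saddle and
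the minimum. The energy barrier is then known to $O(\eps^2)$, because
$\nabla V$ vanishes at both points. Differences with increment $\eps$
give the two Hessians to $O(\eps)$. At fixed temperature, Kramers'
rate in the harmonic approximation is thus obtained with relative
error $O(\eps)$. This concerns the evaluation of the rate formula
only; its low-temperature error is unchanged.

In conclusion, a string parametrized by descent time on a geometric
mesh, and refined by one Newton step per doubling, computes minimum
energy paths with a number of force evaluations of the smallest
possible order in the accuracy. The results are asymptotic in $\eps$
for a fixed landscape. We have not estimated the cost $n_0$ of the
first stage, matched the constants in the two bounds, or shown that
the factor $d+1$ in (\ref{eq:cost}) is needed. As with other string
methods, the path found depends on the initial string and need not be
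the lowest one. The method has not been tested numerically.

\begin{thebibliography}{99}

\bibitem{HTB} P. H\"anggi, P. Talkner, and M. Borkovec, Rev. Mod.
  Phys. \textbf{62}, 251 (1990).

\bibitem{NEB} H. J\'onsson, G. Mills, and K. W. Jacobsen, in
  \emph{Classical and Quantum Dynamics in Condensed Phase Simulations}
  (World Scientific, 1998), p.~385.

\bibitem{ERV02} W. E, W. Ren, and E. Vanden-Eijnden, Phys. Rev. B
  \textbf{66}, 052301 (2002).

\bibitem{ERV07} W. E, W. Ren, and E. Vanden-Eijnden, J. Chem. Phys.
  \textbf{126}, 164103 (2007).

\bibitem{CKV} M. Cameron, R. V. Kohn, and E. Vanden-Eijnden, J.
  Nonlinear Sci. \textbf{21}, 193 (2011). Lemma~\ref{le:coarse} uses
  their view of the string as a curve carried by the descent flow.

\bibitem{VKL} B. Van Koten and M. Luskin, \emph{Stability and
    convergence of the string method for computing minimum energy
    paths}, arXiv:1807.06094. The Hartman--Grobman theorem is used
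  there much as in Lemma~\ref{le:coarse}.

\bibitem{LCO} X. Liu, H. Chen, and C. Ortner, \emph{Convergence of the
    discrete minimum energy path}, arXiv:2204.07467; \emph{Stability
    of the minimum energy path}, arXiv:2204.00984. Their $O(1/N)$
  bound also covers the discrete tangent.

\bibitem{Ritz} L. Kikuchi, R. Singh, M. E. Cates, and R. Adhikari,
  \emph{Ritz method for transition paths and quasipotentials of rare
    diffusive events}, arXiv:2001.10759.

\bibitem{HYY} S. Huang, Y. Yue, and H. Yu, \emph{An efficient Laguerre
    minimum action method for computing quasi-potentials},
  arXiv:2606.21114.

\bibitem{BK} M. Breden and C. Kuehn, \emph{Rigorous validation of
    stochastic transition paths}, arXiv:1804.10171.

\bibitem{Smale} S. Smale, Ann. of Math. \textbf{74}, 199 (1961).

\bibitem{approx} L. N. Trefethen, \emph{Approximation Theory and
    Approximation Practice} (SIAM, 2013), Chaps.~8 and~15. For
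  Jackson's theorem see E. W. Cheney, \emph{Introduction to
    Approximation Theory} (McGraw-Hill, 1966).

\bibitem{ODE} For analytic invariant manifolds and Poincar\'e's
  linearization theorem see Yu. Ilyashenko and S. Yakovenko,
  \emph{Lectures on Analytic Differential Equations} (AMS, 2008). For
  the Hartman--Grobman theorem see P. Hartman, \emph{Ordinary
    Differential Equations} (Wiley, 1964).

\bibitem{solve} For $t\le-2p$ the coefficients of (\ref{eq:newton})
  are constant, and the bounded solutions are a constant plus a
  multiple of one exponential. Continue the constant as a solution of
  the full equation, and the exponential as a solution $\zeta$ of the
  homogeneous one with $|\zeta(-2p)|=1$, up to $t=2p$. Then combine
  them to meet the condition at $t=0$. Lemma~\ref{le:linear} gives
  $|g_c\cdot\zeta(0)|\ge1/C$, so errors are amplified by at most
  $e^{Cp}$. By Bernstein's inequality, the polynomial pieces of the
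  coefficients remain bounded within complex distance $p^{-2}$ of
  their panels. Hence $O(p^3)$ Taylor steps of order $O(p)$ give
  accuracy $e^{-p}$.

\bibitem{Beyn} W.-J. Beyn, IMA J. Numer. Anal. \textbf{10}, 379
  (1990).

\bibitem{GB} W. Gui and I. Babu\v{s}ka, Numer. Math. \textbf{49}, 613
  (1986).

\bibitem{DE} H. Takahasi and M. Mori, Publ. RIMS Kyoto Univ.
  \textbf{9}, 721 (1974); M. Sugihara, Numer. Math. \textbf{75}, 379
  (1997). Sugihara also proves lower bounds of this order for classes
  of integrands of one variable. They do not give
  Theorem~\ref{th:lower}, where the perturbation must come from a
  potential that is analytic at the minimum.

\bibitem{Sinc} T. Okayama, R. Hara, and S. Goto, arXiv:2306.15175;
  Y. Yamamoto and K. Tanaka, arXiv:2601.01007.

\bibitem{BrentKung} R. P. Brent and H. T. Kung, J. ACM \textbf{25},
  581 (1978).

\bibitem{Muntz} This is the distance formula behind M\"untz's theorem;
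  see P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial
    Inequalities} (Springer, 1995), Chap.~4. For related estimates of
  polynomials on a transcendental curve see D. Coman and E. A.
  Poletsky, Proc. Amer. Math. Soc. \textbf{131}, 879 (2003).

\bibitem{IBC} J. F. Traub, G. W. Wasilkowski, and H. Wo\'zniakowski,
  \emph{Information-Based Complexity} (Academic Press, 1988).

\end{thebibliography}
\end{document}
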